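\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Hn}{\mathfrak{H}_n}
\newcommand{\Hh}{\mathfrak{H}^{1/2}_n}
\newcommand{\Hc}{\check{\mathfrak{H}}}
\newcommand{\Dsla}{\slashed{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\partial}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn}{Notation}
\numberwithin{equation}{section}

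\title{\textsc{The boundary spectral triple of a Clifford normal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that every unital relative spectral triple with Clifford normal, in the
sense of Forsyth, Goffeng, Mesland and Rennie, has a canonical boundary spectral triple.
For a semisplit extension, this triple represents the image of the relative class under the
boundary map in $K$-homology. The result holds in both parities, with no assumptions on the
boundary data or on a Calder\'on projector.

\noindent The boundary operator is the logarithm of an abstract Dirichlet-to-Neumann operator.
Its Lipschitz seminorm is dominated by that of the interior. We also show that finite
summability passes to the boundary class.

\noindent The boundary operator proposed earlier can represent the wrong class, even when it
defines a spectral triple. It represents the right class whenever an inequality of Reilly
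type holds. This settles the case of Cuntz--Pimsner algebras of vector bundles.
\end{abstract}

\section{Introduction}

Baum, Douglas and Taylor \cite{BDT} proved that the boundary map in $K$-homology sends the
class of a Dirac operator to the class of the Dirac operator on the boundary. Forsyth,
Goffeng, Mesland and Rennie \cite{FGMR} carried the problem into non-commutative geometry.
They model a manifold with boundary by a relative spectral triple $(\J\lhd\A,\h,\D)$ for an
ideal $J\lhd A$, together with a Clifford normal $n$. From these they build a boundary Hilbert
space $\Hn$ and a candidate $\D_n=\frac12n[\D^*,n]$ for the boundary Dirac operator.

Their boundary theorem \cite[Theorem 4.22]{FGMR} concerns even unital triples, and it is
conditional in two ways. First, the boundary data are assumed to form a spectral triple
\cite[Assumption 1]{FGMR}. This includes assuming that the algebra acts boundedly on $\Hn$.
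Second, a suitable Fredholm operator is assumed to intertwine the Calder\'on projector with the
non-negative spectral projection of the boundary operator, modulo compacts. The odd case is
treated by imposing these hypotheses on a suspension.

Later work has taken other directions. Fries \cite{Fries} extends relative spectral triples to
higher order. He describes the even boundary class by a Bergman projection and, for
classically elliptic operators, by the symbol of the Calder\'on projector. Engel and Lyko
\cite{EL} study the classes defined by regular boundary conditions on manifolds. In Hilsum's
theory of bordisms \cite{Hilsum}, developed further by Deeley, Goffeng and Mesland \cite{DGM},
the boundary cycle and a product collar are part of the data. To our knowledge, a boundary
spectral triple has not been constructed from a Clifford normal alone.

The idea of this paper is to read the boundary operator off the graph norm of $\D^*$, and not
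off a commutator. Both conditions then become unnecessary.

\subsection{The main results}

Throughout, $A$ is unital and trivially graded, as in \cite[Theorem 4.22]{FGMR}. We write
$[\xi]$ for the class of $\xi\in\Dom(\D^*)$ modulo $\Dom(\D)$, and $\nu$ for the operator that
$n$ induces on $\Hn$. A \emph{boundary cycle} is a self-adjoint operator $B$ on $\Hn$ that is
compatible with $\nu$ and defines a spectral triple for $A/J$; see Definition \ref{def:cycle}.
It has a class $[B]\in K^{*+1}(A/J)$. Whenever the boundary map $\de$ appears, we assume that
$A\to A/J$ is semisplit, as is done in \cite{FGMR}.

\begin{thm*}[The boundary spectral triple]
Let $(\J\lhd\A,\h,\D,n)$ be a relative spectral triple with Clifford normal, even or odd.
Then $A/J$ is represented on $\Hn$. For every $\mu>0$, the equality of quadratic forms
\[
\ip{f,e^{-K_\mu/\mu}f}_n=\min\big\{\mu\|\xi\|^2+\mu^{-1}\|\D^*\xi\|^2:\ [\xi]=f\big\}
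\]
defines a boundary cycle $K_\mu$. It satisfies
\[
\|[K_\mu,a]\|\le\|[\D,a]\|\quad(a\in\A)
\qquad\text{and}\qquad \de[\D]=[K_\mu].
\]
\end{thm*}

This combines Proposition \ref{prop:rep}, Theorems \ref{thm:cycle} and \ref{thm:class}, and
Remark \ref{rem:mu}. The operator $K_\mu$ is of logarithmic order. It can be replaced by an
operator of positive order, which gives the next result (Theorem \ref{thm:summable}).

\begin{thm*}[Finite summability]
Suppose also that $(1+\D^*\D)^{-1/2}$ lies in the Schatten class $\mathcal L^p$, with
$1\le p<\infty$. Then $\de[\D]$ is represented by a spectral triple that is $r$-summable for
every $r>32p$.
\end{thm*}

We do not claim that the exponent is optimal. Some change of boundary operator cannot be
avoided: Proposition \ref{prop:counter} gives a triple over $C([0,1]\times S^1)$ which
satisfies \cite[Assumption 1]{FGMR}, but for which $\D_n$ does \emph{not} represent $\de[\D]$.
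Our third result (Theorem \ref{thm:reilly}) identifies the class of a given boundary operator,
such as the one defined by $\D_n$, without using the Calder\'on projector.

\begin{thm*}[Comparison of boundary operators]
Let $B$ be a boundary cycle. Suppose that
\[
-\ip{f,Bf}_n\le C\big(\|\xi\|^2+\|\D^*\xi\|^2+\|f\|_n^2\big),\qquad f=[\xi],
\]
for $f$ in a $\nu$-invariant core of $B$ which is a dense subspace of $\Hh$. Then
$\de[\D]=[B]$.
\end{thm*}

These results bear on the three questions in \cite{FGMR}. Clifford normals with the same
domain give the same boundary Hilbert space, up to equivalence of norms (Question 1; Corollary
\ref{cor:normals}). The operator $\D_n$ need not be self-adjoint, and when it is essentially
self-adjoint it need not have compact resolvent (two of the three parts of Question 2;
Proposition \ref{prop:counter}). For Cuntz--Pimsner algebras of vector bundles, the geometric
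and $K$-homological boundaries agree (Question 3; Corollary \ref{cor:CP}).

\subsection{The classical setup}

Let $\Dsla=n(\de_u+B)$ on a half-cylinder $[0,\infty)\times N$, where $B$ is self-adjoint and
anticommutes with $n$. If $f=\xi(0)$, then
\[
\|\Dsla\xi\|^2=\|\de_u\xi\|^2+\|B\xi\|^2-\ip{f,Bf}.
\]
For fixed $f$, the minimum of $\mu\|\xi\|^2+\mu^{-1}\|\Dsla\xi\|^2$ is attained at
$\xi(u)=\exp(-u\sqrt{\mu^2+B^2})f$. It equals $\mu^{-1}\ip{f,(\sqrt{\mu^2+B^2}-B)f}$. Hence
\[
K_\mu=\mu\operatorname{arsinh}(B/\mu).
\]
So in this model $B=\mu\sinh(K_\mu/\mu)$, and $K_\mu\to B$ as $\mu\to\infty$.

The two halves of the spectrum of $B$ enter the minimum with opposite orders. This produces the
space $H^{-1/2}_{(0,\infty)}(B)\oplus H^{1/2}_{(-\infty,0]}(B)$ of boundary values of the
maximal domain \cite{BB}. We shall see that the axioms of a Clifford normal force the same
structure in general.

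Several of our tools are borrowed. Dual pairs of boundary spaces are described by a single
positive operator in the theory of quasi Gelfand triples \cite{Skrepek}. Logarithms are used to
obtain bounded commutators in \cite{GMRlog}. Attaching a cylinder is the analytic counterpart of
the mapping cone description of $\de$ in \cite{CuSk}; compare \cite{DGM}. Other sources are
credited where they are used. Numbered references to \cite{FGMR} are to its arXiv version.

\section{Relative spectral triples and Clifford normals}

\begin{notn}
Inner products are linear in the second variable. The $C^*$-algebra $A$ is separable and is
represented unitally on a separable Hilbert space $\h$. The quotient map is $q:A\to A/J$. We
write $\mathcal L^\infty$ for the compact operators, and $C$ for a constant that may change
from line to line.
\end{notn}

\subsection{Definitions}

\begin{defn}[{\cite[Definition 2.1]{FGMR}}]
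A \textbf{relative spectral triple} $(\J\lhd\A,\h,\D)$ consists of dense $*$-subalgebras
$\J\subset J$ and $\A\subset A$, with $\J$ an ideal in $\A$, and a closed densely defined
symmetric operator $\D$ on $\h$, such that:

1) each $a\in\A$ preserves $\Dom(\D)$, and $[\D,a]$ extends to a bounded operator $da$;

2) $j\Dom(\D^*)\subset\Dom(\D)$ for all $j\in\J$;

3) $(1+\D^*\D)^{-1/2}$ is compact.

\noindent In the even case $\h$ has a grading $\gamma$ for which $A$ is even and $\D$ is odd.
\end{defn}

The fourth condition of \cite{FGMR} is automatic for unital $A$ \cite[Remark 2.2]{FGMR}. We may
assume that $1\in\A$. By taking adjoints, each $a\in\A$ preserves $\Dom(\D^*)$, where
$[\D^*,a]=da$, and $(da)^*=-d(a^*)$. The anti-Hermitian form
\[
\omega(\xi,\eta):=\ip{\xi,\D^*\eta}-\ip{\D^*\xi,\eta}
\]
descends to $\Hc:=\Dom(\D^*)/\Dom(\D)$. It satisfies $\omega(a\xi,\eta)=\omega(\xi,a^*\eta)$.

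\begin{defn}[{\cite[Definition 3.1]{FGMR}}]
For a bounded operator $n$ on $\h$, put
$\Dom(n):=\{\xi\in\Dom(\D^*):n\xi\in\Dom(\D^*)\}$. We call $n$ a \textbf{Clifford normal} if
it is odd in the even case, and:

(N1) $n\Dom(\D)\subset\Dom(\D)$, and $\Dom(n)$ is a core for $\D^*$;

(N2) $n^*=-n$;

(N3) $[\D^*,n]$ is symmetric on $\Dom(n)$;

(N4) $[n,a]\Dom(n)\subset\Dom(\D)$ for all $a\in\A$;

(N5) $(n^2+1)\Dom(n)\subset\Dom(\D)$;

(N6) $\omega(\xi,n\xi)\ge0$ for all $\xi\in\Dom(n)$;

(N7) if $w,z\in\Dom(\D^*)$ and $\omega(w,n\xi)=-\omega(z,\xi)$ for all $\xi\in\Dom(n)$, then
$w+nz\in\Dom(\D)$.
\end{defn}

We fix such data from now on. Put $\Hh:=\Dom(n)/\Dom(\D)$ and $\nu[\xi]:=[n\xi]$. By (N1) and
(N5), $\nu$ maps $\Hh$ to itself and $\nu^2=-1$. The form
\[
\ip{f,g}_n:=\omega(f,\nu g)
\]
is an inner product on $\Hh$, and $\Hn$ is the completion. The operator $\nu$ extends to a
skew-adjoint unitary on $\Hn$ \cite[Lemmas 3.9 and 3.12]{FGMR}. Note that
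$\omega(f,g)=-\ip{f,\nu g}_n$ on $\Hh$.

\subsection{The Dirichlet-to-Neumann operator}

In the graph inner product, the orthogonal complement of $\Dom(\D)$ in $\Dom(\D^*)$ is
$\ker(1+(\D^*)^2)$. Let $E:\Hc\to\h$ send a class to its representative in this space. The
quotient inner product on $\Hc$ is
\[
(f,g):=\ip{Ef,Eg}+\ip{\D^*Ef,\D^*Eg},
\]
and we write $\|\cdot\|_\vee$ for its norm. The operator $\D^*$ preserves $\ker(1+(\D^*)^2)$,
so the formula $EI=\D^*E$ defines a unitary $I$ on $\Hc$. It satisfies
\begin{equation}\label{eq:I}
I^2=-1,\qquad \omega(f,g)=(f,Ig).
\end{equation}

\begin{lemma}\label{lem:T}
The operator $T:=I\nu$, with domain $\Hh$, is positive, injective and self-adjoint on $\Hc$.
It satisfies $(f,Tg)=\ip{f,g}_n$ for $f,g\in\Hh$, and $ITI^*=T^{-1}$.
\end{lemma}

\begin{proof}
The domain is dense by (N1). Equation \eqref{eq:I} gives $(f,Tg)=\omega(f,\nu g)$. So $T$ is
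positive by (N6), and in particular symmetric.

Suppose that $(w,Tg)=(y,g)$ for all $g\in\Hh$, and put $z=-Iy$. Then
$\omega(w,\nu g)=-\omega(z,g)$, so (N7) gives $Ew+nEz\in\Dom(\D)$. Hence $z\in\Hh$, and
$w=-\nu z\in\Hh$. Thus $T$ is self-adjoint.

Since $I^2=-1$ and $\nu^2=-1$, the operator $T$ is injective and $T^{-1}=\nu I=ITI^*$.
\end{proof}

The operator $T^{-1}$ sends the boundary value of a solution of $(1+(\D^*)^2)\xi=0$ to the
boundary value of $n\D^*\xi$. In this sense it is a Dirichlet-to-Neumann operator. We give $\Hh$
the graph norm of $T$, which is the complete norm
\[
\|f\|_{1/2}^2:=\|f\|_\vee^2+\|\nu f\|_\vee^2.
\]
In the even case $\gamma$ anticommutes with $I$ and with $\nu$. So it commutes with $T$ and
grades $\Hn$.

\subsection{The action of the boundary algebra}

The following lemma is due to Krein and Lax; see \cite{Lax}.

\begin{lemma}\label{lem:krein}
Let $X$ be a Banach space with a continuous inner product, whose norm we denote by $|\cdot|$.
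Let $S$ be a bounded operator on $X$, of spectral radius $r$, which is symmetric for this inner
product. Then $|Sf|\le r|f|$ for all $f\in X$.
\end{lemma}

\begin{proof}
If $|f|=1$, then $|S^mf|^2=\ip{f,S^{2m}f}\le|S^{2m}f|$. Hence
$|Sf|\le|S^{2^k}f|^{2^{-k}}\le(C\|S^{2^k}\|\,\|f\|_X)^{2^{-k}}$. Let $k\to\infty$.
\end{proof}

\begin{prop}\label{prop:rep}
The action $a[\xi]:=[a\xi]$ of $\A$ on $\Hh$ extends to a representation of $A/J$ on $\Hn$
which commutes with $\nu$.
\end{prop}

\begin{proof}
An element $a\in\A$ acts on $\Hc$ with norm at most $\|a\|+\|da\|$. By (N4) it preserves $\Hh$
and commutes with $\nu$, so the same bound holds on $\Hh$. Moreover
$\ip{af,g}_n=\omega(f,\nu a^*g)=\ip{f,a^*g}_n$.

Since $\|d(a^m)\|\le m\|a\|^{m-1}\|da\|$, the spectral radius of $a$ on $\Hh$ is at most
$\|a\|$. Lemma \ref{lem:krein}, applied to $a^*a$, gives $\|af\|_n\le\|a\|\,\|f\|_n$. So the
action extends to a representation of $A$. It vanishes on $\J$, and hence on $J$.
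\end{proof}

\begin{cor}\label{cor:normals}
If $n$ and $n'$ are Clifford normals with $\Dom(n)=\Dom(n')$, then the norms $\|\cdot\|_n$ and
$\|\cdot\|_{n'}$ are equivalent.
\end{cor}

\begin{proof}
By the closed graph theorem, $S=-\nu\nu'$ is bounded on $\Hh$. We have
$\ip{f,Sg}_n=\ip{f,g}_{n'}$, so $S$ is symmetric. Lemma \ref{lem:krein} gives
$\|f\|_{n'}\le C\|f\|_n$. Now exchange $n$ and $n'$.
\end{proof}

\begin{defn}\label{def:cycle}
A \textbf{boundary cycle} is a self-adjoint operator $B$ on $\Hn$ such that:

1) $B$ has compact resolvent;

2) $\nu B\nu^*=-B$, and in the even case $B$ commutes with $\gamma$;

3) each $a\in\A$ preserves $\Dom(B)$, and $[B,a]$ is bounded.

\noindent In the even case, $[B]\in K^1(A/J)$ is the class of the odd spectral triple
$(q(\A),\Hn^+,B|_{\Hn^+})$. In the odd case, $[B]\in K^0(A/J)$ is the class of the spectral
triple $(q(\A),\Hn,\nu B)$, graded by $-i\nu$.
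\end{defn}

These are the conventions of \cite[Definition 4.3 and Lemma 4.19]{FGMR}. Under their
Assumption 1, the operator $-\nu\overline{\D_n}$ is a boundary cycle.

\section{Constructing the boundary spectral triple}

\subsection{Discreteness of the spectrum}

The main analytic step is to show that the spectrum of $T$ is discrete in $(0,\infty)$. We
compute the operator $Q:=E^*E$ on $\Hc$ in two ways, modulo compacts. The compactness of
$\Dom(\D)\hookrightarrow\h$ makes it a projection. The skew-adjointness of $n$ makes it equal to
$T^2(1+T^2)^{-1}$ on compact parts of the spectrum. These two facts are compatible only on
finite-dimensional spaces.

\begin{prop}\label{prop:discrete}
For every $c\ge1$, the projection $\Pi:=\chi_{[1/c,c]}(T)$ has finite rank. If
$(1+\D^*\D)^{-1/2}\in\mathcal L^p$ with $1\le p<\infty$, then the rank is at most $Cc^{4p}$,
with $C$ independent of $c$.
\end{prop}

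\begin{proof}
Let $(1+\D^*\D)^{-1/2}\in\mathcal L^p$ with $1\le p\le\infty$. Equivalently, the inclusion
$\Dom(\D)\to\h$ is in $\mathcal L^p$. In this proof, $O(c^k)$ denotes an operator in
$\mathcal L^p$ whose $\mathcal L^p$-norm is at most $Cc^k$.

\emph{Step 1: $Q-Q^2=O(1)$.} The definition of the inner product on $\Hc$ says that
\begin{equation}\label{eq:Q}
Q+I^*QI=1.
\end{equation}
For $v\in\h$, the vector $(1+\D\D^*)^{-1}v$ represents the functional $\ip{v,\cdot}$ in the
graph inner product of $\Dom(\D^*)$. Its component in $\Dom(\D)$ is $(1+\D^*\D)^{-1}v$. So
$EE^*=(1+\D\D^*)^{-1}-(1+\D^*\D)^{-1}$. With $G:=\D(1+\D^*\D)^{-1}\in\mathcal L^p$, we get
\[
EIE^*=\D^*EE^*=G^*-G.
\]
Therefore $Q-Q^2=QI^*QI=-E^*(G^*-G)EI=O(1)$.

\emph{Step 2: an equation for $Q$.} The operator
\begin{equation}\label{eq:R}
R:=nE-E\nu:\Hh\to\h
\end{equation}
is bounded and has range in $\Dom(\D)$. By the closed graph theorem it is bounded into
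$\Dom(\D)$, so it lies in $\mathcal L^p$.

Put $\Pi_\le:=\chi_{(0,c]}(T)$ and $\Pi_\ge:=\chi_{[1/c,\infty)}(T)=I\Pi_\le I^*$. The map
$\Pi_\le:\Hc\to\Hh$ has norm at most $2c$. Since $\nu=-IT$,
\[
\Pi_\le E^*nE\Pi_\le=-\Pi_\le QIT\Pi_\le+O(c).
\]
The left side is skew-adjoint by (N2). Adding the equation to its adjoint gives
$\Pi_\le(QIT-TIQ)\Pi_\le=O(c)$. We move $I$ to the right, using Lemma \ref{lem:T} and the
relation $IQ=(1-Q)I$ from \eqref{eq:Q}. The result is
\begin{equation}\label{eq:syl}
\Pi_\le\big(TQ+QT^{-1}-T\big)\Pi_\ge=O(c).
\end{equation}

\emph{Step 3: solving the equation.} Let $\theta(t):=t^2/(1+t^2)$, so that
$(t+t^{-1})\theta(t)=t$. Put $Y:=\Pi_\le(Q-\theta(T))\Pi$. By \eqref{eq:syl}, the operator
$Y':=TY+YT^{-1}$ is $O(c)$. We have $\|e^{-sT}\|\le1$ and $\|e^{-sT^{-1}}\Pi\|\le e^{-s/c}$.
Differentiating $e^{-sT}Ye^{-sT^{-1}}$ in $s$ therefore gives
\[
Y=\int_0^\infty e^{-sT}Y'e^{-sT^{-1}}\Pi\,ds=O(c^2).
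\]
Conjugation by $I$ fixes $\Pi$ and exchanges $\Pi_\le$ with $\Pi_\ge$. It changes the sign of
$Q-\theta(T)$, because $\theta(t^{-1})=1-\theta(t)$. So $\Pi_\ge(Q-\theta(T))\Pi=O(c^2)$ as
well. Since $1=\Pi_\le+(1-\Pi)\Pi_\ge$, we conclude that
\[
Q\Pi=\theta(T)\Pi+O(c^2).
\]
It follows that $Q^2\Pi=\theta(T)^2\Pi+O(c^2)$, and Step 1 gives
$(\theta-\theta^2)(T)\Pi=O(c^2)$. On $[1/c,c]$ we have
$(\theta-\theta^2)(t)=(t+t^{-1})^{-2}\ge(2c)^{-2}$. Hence $\Pi=O(c^4)$, which proves both
claims.
\end{proof}

So $\Hc$ has an orthogonal basis $(e_j)$ with $Te_j=e^{\lambda_j}e_j$, and only finitely many
$\lambda_j$ lie in any bounded set. We normalise by $\|e_j\|_n=1$. The span of the $e_j$ is a
core for $T$, so they form an orthonormal basis of $\Hn$. For $f=\sum f_je_j$,
\begin{equation}\label{eq:norms}
\|f\|_n^2=\sum|f_j|^2,\qquad
\|f\|_\vee^2=\sum e^{-\lambda_j}|f_j|^2,\qquad
\|f\|_{1/2}^2=\sum2\cosh(\lambda_j)|f_j|^2 .
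\end{equation}
We regard $\Hn$, $\Hc$ and $\Hh$ as these sequence spaces. The partial sums of an element of
$\Hc\cap\Hn$ converge in both norms. So the two actions of $\A$ agree on $\Hc\cap\Hn$, and the
formula $\omega(f,g)=-\ip{f,\nu g}_n$ holds there.

\begin{defn}
Let $L$ be the self-adjoint operator on $\Hn$ with $Le_j=\lambda_je_j$. Let $P$ be the
projection onto the span of the $e_j$ with $\lambda_j>0$, in any of the three spaces.
\end{defn}

By \eqref{eq:norms}, $\Hh$ is a form core for $e^{-L}$, and for $f\in\Hh$,
\begin{equation}\label{eq:min}
\ip{f,e^{-L}f}_n=\min\{\|\xi\|^2+\|\D^*\xi\|^2:[\xi]=f\}.
\end{equation}
This characterises $L$.

\begin{lemma}\label{lem:Ecompact}
The operator $E(1-P):\Hc\to\h$ is compact.
\end{lemma}

\begin{proof}
The map $1-P:\Hc\to\Hh$ is bounded, and $\nu(1-P)=-IT(1-P)$ is compact on $\Hc$. By
\eqref{eq:R}, $nE(1-P)$ is compact. By (N5) and the closed graph theorem, $(1+n^2)E$ is bounded
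from $\Hh$ to $\Dom(\D)$, and so compact into $\h$. Now write
\[
E(1-P)=(1+n^2)E(1-P)-n\cdot nE(1-P).\qedhere
\]
\end{proof}

\begin{rem}
Since $P:\Hh\to\Hc$ is compact, the lemma shows that $\Dom(n)\hookrightarrow\h$ is compact. So
the double constructed in \cite{FGMR} has compact resolvent. We do not use
\cite[Proposition 3.18]{FGMR}, from which this is deduced there, because as stated it needs a
further hypothesis. For the minimal Dirac operator on the disc, the extension with domain
$\Dom(\D)+\ker(\D^*-1)$ has finite-dimensional kernel, but it has an eigenvalue of infinite
multiplicity.
\end{rem}

\subsection{The boundary operator}

\begin{thm}\label{thm:cycle}
The operator $L$ is a boundary cycle, and $\|[L,a]\|\le\|da\|$ for all $a\in\A$.
\end{thm}

\begin{proof}
The resolvent is compact by Proposition \ref{prop:discrete}. By Lemma \ref{lem:T}, the operator
$\nu=-IT$ exchanges the eigenspaces for $\lambda$ and $-\lambda$. In the even case $\gamma$
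preserves them. It remains to bound the commutators.

Let $f,g\in\Hc$, and put $\xi=Ef$ and $\eta=Eg$. Both vectors are orthogonal to $\Dom(\D)$ in the
graph inner product. Therefore
\[
(f,ag)-(a^*f,g)=\ip{\D^*\xi,\D^*a\eta}-\ip{\D^*a^*\xi,\D^*\eta}
=\ip{\D^*\xi,da\,\eta}+\ip{\xi,da\,\D^*\eta}.
\]
By Cauchy--Schwarz, this is at most $\|da\|\,\|f\|_\vee\|g\|_\vee$ in modulus.

Put $a_{ij}:=\ip{e_i,ae_j}_n$. In the orthonormal basis $(e^{\lambda_j/2}e_j)$ of $\Hc$, the form
above has the matrix
\[
X_{ij}=e^{(\lambda_i+\lambda_j)/2}\big(e^{-\lambda_i}-e^{-\lambda_j}\big)a_{ij}
=-2\sinh\Big(\frac{\lambda_i-\lambda_j}{2}\Big)a_{ij}.
\]
Let $X$ be the operator on $\Hn$ with this matrix in the basis $(e_j)$. Then $\|X\|\le\|da\|$.
As in the theory of operator means \cite{BP,HK}, we use the identity
\[
\frac{x}{2\sinh(x/2)}=\int_\R e^{isx}\,dm(s),\qquad dm(s)=\frac{\pi\,ds}{2\cosh^2(\pi s)},
\]
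in which $m$ is a probability measure. It shows that $(\lambda_i-\lambda_j)a_{ij}$ is the matrix
of $-\int e^{isL}Xe^{-isL}\,dm(s)$. This operator has norm at most $\|da\|$. Since the $e_j$
span a core for $L$, it follows that $a$ preserves $\Dom(L)$ and that $\|[L,a]\|\le\|da\|$.
\end{proof}

\begin{rem}\label{rem:mu}
For $\mu>0$, the operator $n$ is also a Clifford normal for $\mu^{-1}\D$. The space $\Hh$ is
unchanged, and the inner product of $\Hn$ is divided by $\mu$. Let $L_\mu$ be the resulting
boundary cycle, and put $K_\mu:=\mu L_\mu$. Then \eqref{eq:min} and Theorem \ref{thm:cycle} give
\begin{equation}\label{eq:mu}
\ip{f,e^{-L_\mu}f}_n=\min_{[\xi]=f}\big(\mu\|\xi\|^2+\mu^{-1}\|\D^*\xi\|^2\big),\qquad
\|[L_\mu,a]\|\le\mu^{-1}\|da\|.
\end{equation}
Positive rescaling does not change $K$-homology classes. So it suffices to identify the class
of $L=K_1$.
\end{rem}

\begin{rem}\label{rem:sobolev}
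In the Sobolev scale of the operator $\sinh L$, Equation \eqref{eq:norms} reads
\[
\Hh=H^{1/2},\qquad \Hc=H^{-1/2}_{(0,\infty)}\oplus H^{1/2}_{(-\infty,0]},
\]
as on a manifold. Since $a\in\A$ is bounded on $\Hc$, the operator $(1-P)aP$ is bounded from
$H^{-1/2}$ to $H^{1/2}$. By duality so is $Pa(1-P)$, and hence so is $[P,a]$. We make no claim
that $[\sinh L,a]$ is bounded in general.
\end{rem}

\section{The boundary map in $K$-homology}

\subsection{Two known results}

The first result is due to Hilsum \cite[Theorem 3.2]{Hilsum}; see also
\cite[Theorem 2.16]{FGMR}.

\begin{thm}\label{thm:hilsum}
Let $\mathcal I$ be a dense $*$-subalgebra of a separable $C^*$-algebra represented on a
Hilbert space, and let $S$ be a closed densely defined symmetric operator on that space.
Suppose that, for all $j\in\mathcal I$, we have $j\Dom(S^*)\subset\Dom(S)$, the commutator
$[S,j]$ is bounded, and $j(1+S^*S)^{-1/2}$ is compact. Then for every closed operator $S_e$ with
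$S\subset S_e\subset S^*$, the operator $S_e(1+S_e^*S_e)^{-1/2}$ defines a Fredholm module. Its
class $[S]$ does not depend on $S_e$. In the graded case, $S$ and $S_e$ are taken to be odd.
\end{thm}

In particular we have a class $[\D]\in K^*(J)$. It corresponds under excision to the relative
class of \cite{FGMR}.

Let $\R_\pm$ be the open half-lines, and put
\[
W_\pm:=H^1(\R_\pm,\Hn)\cap L^2(\R_\pm,\Dom(L)).
\]
Let $\D_\pm$ be the operator $\nu(\de_u+L)$ on $L^2(\R_\pm,\Hn)$ with domain
$\{\eta\in W_\pm:\eta(0)=0\}$. We write $\eta_j:=\ip{e_j,\eta}_n$. If $\eta\in\Dom(\D_\pm^*)$, then
testing against $C_c^\infty(\R_\pm)\nu e_j$ shows that $\eta_j\in H^1(\R_\pm)$, and that the
coefficient of $\D_\pm^*\eta$ along $\nu e_j$ is $\eta_j'+\lambda_j\eta_j$. Moreover,
\begin{equation}\label{eq:energy}
\|\eta_j'+\lambda_j\eta_j\|^2=\|\eta_j'\|^2+\lambda_j^2\|\eta_j\|^2\mp\lambda_j|\eta_j(0)|^2 .
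\end{equation}
It follows that $\D_\pm$ is closed, and that $C_c^\infty(\R_\pm)$ maps $\Dom(\D_\pm^*)$ into
$\Dom(\D_\pm)$. By Rellich's lemma and the compactness of the resolvent of $L$, multiplication by
a compactly supported smooth function is compact from $W_\pm$ to $L^2(\R_\pm,\Hn)$. So Theorem
\ref{thm:hilsum} applies to $\D_\pm$ and the algebraic tensor product
$C_c^\infty(\R_\pm)\odot q(\A)$.

The second result concerns the boundary maps $\de_\pm$ of the cone extensions
\[
0\to C_0(\R_\pm,A/J)\to C_0(\overline{\R}_\pm,A/J)\to A/J\to0,
\]
where $\overline{\R}_\pm=\R_\pm\cup\{0\}$. The operator $\nu(\de_u+L)$ on the whole line is the
Baaj--Julg representative \cite{BJ} of the exterior product of the Dirac class of $\R$ with
$[L]$. By Theorem \ref{thm:hilsum}, its class restricts to $[\D_+]$ on $\R_+$. The map $\de_+$
inverts the exterior product with the Dirac class \cite[Sections 9.5 and 9.6]{HR}. Thus
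\begin{equation}\label{eq:cone}
\de_+[\D_+]=[L].
\end{equation}
Equation \eqref{eq:cone} also fixes the sign convention for boundary maps. It is the convention
of \cite{FGMR}, in which $n(\de_u+B)$ has boundary $[B]$ when $u$ is the inward coordinate.

\subsection{Attaching a cylinder}

Consider the mapping cone
\[
Z:=\{(a,h)\in A\oplus C_0(\overline{\R}_-,A/J):h(0)=q(a)\}.
\]
Let $\mathcal Z$ be the dense $*$-subalgebra of pairs with $a\in\A$ and
$h\in C_c^\infty(\overline{\R}_-)\odot q(\A)$. On $\h\oplus L^2(\R_-,\Hn)$ define
\begin{align*}
\Dom(\widehat\D)&:=\{(\xi,\eta)\in\Dom(\D^*)\oplus W_-:\ [\xi]=\eta(0)\},\\
\widehat\D(\xi,\eta)&:=\big(\D^*\xi,\ \nu(\de_u+L)\eta\big).
\end{align*}
The equation $[\xi]=\eta(0)$ is an equality of sequences. The Sobolev scales on the two sides of
the junction differ by an exponential. The gluing works nonetheless, because both scales are
diagonal in the basis $(e_j)$.

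\begin{prop}\label{prop:glue}
The triple $(\mathcal Z,\h\oplus L^2(\R_-,\Hn),\widehat\D)$ is a spectral triple for $Z$, of the
same parity as $\D$.
\end{prop}

\begin{proof}
\emph{Symmetry.} Consider two elements of the domain, with boundary values $f$ and $g$ in
$\Hc\cap\Hn$. The boundary form of $\D^*$ is $\omega(f,g)=-\ip{f,\nu g}_n$. Integration by parts
on $\R_-$ gives $+\ip{f,\nu g}_n$. The two terms cancel.

\emph{An estimate.} Let $\xi\in\Dom(\D^*)$ and $\eta\in\Dom(\D_-^*)$. Put $f=[\xi]$, and suppose
that $\eta_j(0)=f_j$ for all $j$. By \eqref{eq:energy} and \eqref{eq:norms},
\begin{equation}\label{eq:apriori}
\begin{aligned}
\|\eta'\|^2+\|L\eta\|^2+\sum_j|\lambda_j||f_j|^2
&=\|\D_-^*\eta\|^2+2\sum_{\lambda_j<0}|\lambda_j||f_j|^2\\
&\le\|\D_-^*\eta\|^2+2\big(\|\xi\|^2+\|\D^*\xi\|^2\big).
\end{aligned}
\end{equation}
In particular $\eta\in W_-$, and so $(\xi,\eta)\in\Dom(\widehat\D)$.

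\emph{Self-adjointness.} Since $\widehat\D$ extends $\D\oplus\D_-$, its adjoint is a restriction
of $\D^*\oplus\D_-^*$. Let $(\xi,\eta)\in\Dom(\widehat\D^*)$ and $f=[\xi]$. Choose
$\varphi\in C_c^\infty(\overline{\R}_-)$ with $\varphi(0)=1$, and test against
$(E\nu e_j,\varphi\,\nu e_j)\in\Dom(\widehat\D)$. The first component contributes the boundary
term $\omega(\nu e_j,f)=-(Te_j,f)=-f_j$. The second contributes $\eta_j(0)$. So $\eta_j(0)=f_j$
for all $j$, and the estimate shows that $(\xi,\eta)\in\Dom(\widehat\D)$.

\emph{Commutators.} Let $(a,h)\in\mathcal Z$. By Theorem \ref{thm:cycle}, $h$ preserves $W_-$ and
has a bounded commutator with $\nu(\de_u+L)$. The two actions of $a$ agree on $\Hc\cap\Hn$, so
$[a\xi]=(h\eta)(0)$ whenever $(\xi,\eta)\in\Dom(\widehat\D)$. Thus $(a,h)$ preserves the domain,
and its commutator with $\widehat\D$ is bounded.

\emph{Local compactness.} Let $(\xi,\eta)$ range over a bounded subset of $\Dom(\widehat\D)$. By
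\eqref{eq:apriori}, $\eta$ is bounded in $W_-$, so the vectors $h\eta$ form a precompact set. Write
\[
\xi=(\xi-Ef)+E(1-P)f+EPf.
\]
The first term is bounded in $\Dom(\D)$, and so precompact in $\h$. The second is precompact by
Lemma \ref{lem:Ecompact}. For the third, $\sum|\lambda_j||f_j|^2$ is bounded by
\eqref{eq:apriori}, so the vectors $Pf$ form a precompact subset of $\Hc$.

Finally, in the even case the domain is invariant under $\gamma\oplus\gamma$, and $\widehat\D$ is
odd.
\end{proof}

\begin{thm}\label{thm:class}
If $A\to A/J$ is semisplit, then $\de[\D]=[L]$ in $K^{*+1}(A/J)$.
\end{thm}

\begin{proof}
The algebra $Z$ is a semisplit extension of $A/J$ by $J\oplus C_0(\R_-,A/J)$. Let $\de_Z$ be its
boundary map. The two coordinate projections map this extension to the extension defined by $A$
and to the cone extension. By naturality,
\[
\de_Z(x,y)=\de x+\de_-y,\qquad x\in K^*(J),\quad y\in K^*(C_0(\R_-,A/J)).
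\]
Apply Theorem \ref{thm:hilsum} to $\D\oplus\D_-\subset\widehat\D$. It shows that the class
$[\widehat\D]\in K^*(Z)$ restricts to $([\D],[\D_-])$ on the ideal. By exactness,
\[
\de[\D]+\de_-[\D_-]=0.
\]
The same argument applies to the algebra $C_0(\R,A/J)$ and the operator $\nu(\de_u+L)$ on the whole
line. It gives $\de_+[\D_+]+\de_-[\D_-]=0$. Hence $\de[\D]=\de_+[\D_+]=[L]$, by \eqref{eq:cone}.
\end{proof}

\begin{thm}\label{thm:summable}
Suppose that $(1+\D^*\D)^{-1/2}\in\mathcal L^p$ with $1\le p<\infty$. Then there is a boundary
cycle $B^\sharp$ with the same sign as $L$, and hence the same class, such that
$(1+(B^\sharp)^2)^{-1/2}\in\mathcal L^r$ for all $r>32p$.
\end{thm}

The construction combines the operators $L_\mu$ at all dyadic scales. It is given in Appendix
\ref{app}.

\subsection{Comparison with other boundary operators}

\begin{thm}\label{thm:reilly}
Let $B$ be a boundary cycle. Let $\mathcal C\subset\Dom(B)\cap\Hh$ be a $\nu$-invariant core for
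$B$ which is dense in $\Hh$. Suppose that there is a constant $C_0\ge0$ such that
\begin{equation}\label{eq:reilly}
-\ip{f,Bf}_n\le C_0\big(\|\xi\|^2+\|\D^*\xi\|^2+\|f\|_n^2\big)
\end{equation}
whenever $\xi\in\Dom(n)$ and $f=[\xi]\in\mathcal C$. Then $[B]=[L]$. If $A\to A/J$ is semisplit,
then $\de[\D]=[B]$.
\end{thm}

\begin{proof}
We reduce to a positivity condition of the kind used by Connes and Skandalis \cite{CoSk} and by
Kucerovsky \cite{Kuc}. Put $b(f,g):=\ip{f,Bg}_n$ on $\mathcal C$. Apply \eqref{eq:reilly} and
\eqref{eq:min} to $f$ and to $\nu f$. This gives
\[
-C_0\ip{f,(1+e^{-L})f}_n\le b(f,f)\le C_0\ip{f,(1+e^{L})f}_n .
\]
So $b$ extends to a bounded Hermitian form on $\Hh$ which satisfies the same inequalities. For
$y\in\Hh$ and $x\in\mathcal C$ we still have $b(y,x)=\ip{y,Bx}_n$.

Let $F:=2P-1$. For $x\in\mathcal C$ we obtain
\[
\re\ip{Fx,Bx}_n=b(Px,Px)-b((1-P)x,(1-P)x)\ge-2C_0\|x\|_n^2 .
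\]
Since $\mathcal C$ is a core, $\re\ip{Fx,Bx}_n\ge-2C_0\|x\|_n^2$ for all $x\in\Dom(B)$.

Take $v\in\Hn$ and $c>0$, and put $x=(B\pm ic)^{-1}v$. Then
\[
\re\ip{Fv,x}_n=\re\ip{Bx,Fx}_n\ge-2C_0\ip{v,(c^2+B^2)^{-1}v}_n .
\]
Average over the two signs, put $c=\sqrt{1+s^2}$, and apply $\frac2\pi\int_0^\infty ds$. With
$F_B:=B(1+B^2)^{-1/2}$, this yields
\[
FF_B+F_BF\ge-4C_0(1+B^2)^{-1/2}.
\]
The right side is compact. So is $F-F_L$, where $F_L:=L(1+L^2)^{-1/2}$. Hence the operators
$F_t:=tF_L+(1-t)F_B$ satisfy $F_t^2\ge1/2$ in the Calkin algebra, for $0\le t\le1$.

Let $\chi$ be an odd continuous real function equal to $1$ on $[1/2,\infty)$. The path
$\chi(F_t)$ is norm continuous and self-adjoint. It anticommutes with $\nu$, and in the even case
it commutes with $\gamma$. Modulo compacts it squares to $1$, commutes with $A/J$, and joins $F_B$
to $F_L$. In the even case we restrict it to $\Hn^+$, and in the odd case we multiply it by $\nu$.
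Either way we obtain an operator homotopy, so $[B]=[L]$. The last claim follows from Theorem
\ref{thm:class}.
\end{proof}

\section{Examples}

\subsection{Manifolds with boundary}

Let $M$ be a compact Riemannian manifold with boundary, and let $S$ be a Clifford bundle with a
Clifford connection. Let $\Dsla_V$ be the Dirac operator twisted by a Hermitian bundle $V$ with a
connection of curvature $R^V$. Along the boundary we have $\Dsla_V=n(\nabla_u+B_V+h)$. Here $u$ is
the inward normal coordinate, $B_V$ is the boundary Dirac operator, which anticommutes with $n$,
and $h$ is a fixed multiple of the mean curvature.

We allow a mass term $\psi\epsilon$, where $\psi\in\R$ and $\epsilon$ is a parallel self-adjoint
unitary anticommuting with Clifford multiplication. Let $\xi$ be a smooth section with boundary
value $f$. The Weitzenb\"ock formula and Green's formula give
\begin{equation}\label{eq:weitz}
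\|(\Dsla_V+\psi\epsilon)\xi\|^2=\|\nabla\xi\|^2+\psi^2\|\xi\|^2+\ip{\xi,\mathcal R_V\xi}
-\ip{f,(B_V-\psi n\epsilon+h)f}_{\de M},
\end{equation}
where $\|\mathcal R_V\|_\infty\le C(1+\|R^V\|_\infty)$. For $\psi=0$ this is the spinorial Reilly
identity \cite{HMZ}. The mass term enters through the formula
$2\re\ip{\Dsla_V\xi,\epsilon\xi}=\ip{f,n\epsilon f}_{\de M}$.

For the minimal extension of $\Dsla_V$ we have $\Dom(n)=H^1$, and $\Hn$ is the $L^2$-space of the
boundary \cite[Example 3.7 and Remark 3.8]{FGMR}. With $\psi=0$, Equation \eqref{eq:weitz} gives
\eqref{eq:reilly} for $B_V$ on smooth sections. So Theorem \ref{thm:reilly} recovers the theorem of
\cite{BDT} for Dirac operators, in both parities.

\subsection{Cuntz--Pimsner algebras of vector bundles}

Let $V\to M$ be a Hermitian vector bundle of rank $N$, and let $O_V$ be the Cuntz--Pimsner algebra
of its module of sections. Following \cite{GMR}, a relative spectral triple for
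$C_0(M^\circ)O_V\lhd O_V$ is constructed in \cite[Theorem 5.7]{FGMR}. Its operator $\D_E$ is the
minimal extension of
\[
\bigoplus_{k\ge0,\ m+k\ge0}\big(\Dsla_{\Xi_{m,k}}+\psi(m,k)\epsilon\big),
\qquad |\psi(m,k)|=|m|+k .
\]
If $S$ is graded, then $\epsilon$ is its grading. Otherwise $S$ is replaced by $S\oplus S$, and
$\epsilon$ exchanges the summands. The bundle $\Xi_{m,k}$ is a $U(N)$-invariant summand of
$V^{\otimes(m+k)}\otimes\overline V^{\otimes k}$. It carries the connection induced by the
Gra\ss mann connection of a frame for $V$.

By the same theorem, the geometric normal is a Clifford normal, $\Hn$ is the direct sum of the
$L^2$-spaces on $\de M$, and $\D_n$ defines the boundary cycle
\[
B=\bigoplus_{m,k}\big(B_{\Xi_{m,k}}-\psi(m,k)n\epsilon\big).
\]
Question 3 of \cite{FGMR} asks whether $B$ represents $\de[\D_E]$ when $\dim M$ is odd.

\begin{cor}\label{cor:CP}
In every dimension, $\de[\D_E]=[B]$.
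\end{cor}

\begin{proof}
The quotient algebra is nuclear, so the extension is semisplit. Let $\mathcal C$ be the algebraic
direct sum of the spaces of smooth sections on $\de M$. It is a $\nu$-invariant core for $B$. The
operators $\D_E$ and $n$ are block diagonal, so $\Dom(n)$ is a Hilbert direct sum of
$H^1$-spaces. Hence $\mathcal C$ is dense in $\Hh$.

The curvature of $\Xi_{m,k}$ has norm at most $(m+2k)\|R^V\|_\infty\le C|\psi(m,k)|$. Therefore
$\psi(m,k)^2+\mathcal R_{\Xi_{m,k}}\ge-C$, uniformly in $m$ and $k$. Summing \eqref{eq:weitz} gives
\eqref{eq:reilly} for finite sums of smooth sections. By continuity it holds for all their
translates by $\Dom(\D_E)$. Now apply Theorem \ref{thm:reilly}.
\end{proof}

\subsection{A boundary layer}

The operator $\D_n$ sees only the coefficients of $\D$ on the boundary itself. We change these
coefficients in a layer which is thinner than the wavelength, so that $\de[\D]$ is unaffected.

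We recall the definitions from \cite[Section 4]{FGMR}. Put
\[
\h^2_n:=\{\xi\in\Dom(n):\D^*\xi,\ \D^*n\xi\in\Dom(n)\},\qquad
\D_n[\xi]:=\big[\tfrac12n[\D^*,n]\xi\big]\quad(\xi\in\h^2_n).
\]
Assumption 1 of \cite{FGMR} requires the following. The operator $\D_n$ is well defined and
symmetric; this is an equivalent form of its first clause, by \cite[Proposition 4.8]{FGMR}. It is
essentially self-adjoint, with compact resolvent. The algebra $\A$ acts boundedly, preserves
$\Dom(\D_n)$, and has bounded commutators with $\D_n$. Finally, $\J=J\cap\A$ and
$(n^2+1)\h^2_n\subset\Dom(\D^2)$.

\begin{prop}\label{prop:counter}
For the ideal $C_0((0,1)\times S^1)\lhd C([0,1]\times S^1)$, there are even relative spectral
triples with Clifford normal of each of the following kinds:

1) Assumption 1 of \cite{FGMR} holds, but $\D_n$ does not represent $\de[\D]$;

2) $\D_n$ is essentially self-adjoint, but does not have compact resolvent;

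3) $\D_n$ is not densely defined.
\end{prop}

\begin{proof}
Let $\h=L^2[0,1]\otimes\ell^2(\Z)\otimes\C^2$, and put
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\kappa=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The grading is $\sigma$. Let $U$ be the shift on $\ell^2(\Z)$. Put
$\A=C^\infty[0,1]\odot\C[U,U^{-1}]$ and $\J=J\cap\A$. Choose smooth real functions $\phi$ and
$\chi$ such that $\phi(0)=1$, $\phi=0$ on $[1/3,\infty)$, $\chi=1$ on $[0,1/3]$, and $\chi=-1$ on
$[2/3,1]$. For $t\in\R$ put
\[
\beta(u,x):=x+(t-1)x\,\phi(ux^2).
\]
Let $\D$ be the direct sum over $k\in\Z$ of the operators $\kappa(\de_u+\beta(u,k)\sigma)$ with
domain $H_0^1([0,1],\C^2)$. Their adjoints have domain $H^1$. Let $n=\chi\kappa$.

\emph{The basic estimate.} Let $W$ be the space with norm
$\|\xi\|_W^2=\sum_k\big(\|\xi_k'\|^2+(1+k^2)\|\xi_k\|^2\big)$. The functions $\beta(\cdot,k)-k$
are uniformly bounded in $L^2[0,1]$. So for every $\varepsilon>0$,
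\[
\|(\beta(\cdot,k)-k)\xi_k\|^2\le C\|\xi_k\|_\infty^2
\le\varepsilon\|\xi_k'\|^2+C_\varepsilon\|\xi_k\|^2 .
\]
In particular $W\subset\Dom(\D^*)$. Put $f_k=(\xi_k(0),\xi_k(1))$, and let $B^{(t)}$ act on $f_k$
by $tk\sigma\oplus(-k\sigma)$. Integration by parts gives
\[
\|\xi_k'+k\sigma\xi_k\|^2=\|\xi_k'\|^2+k^2\|\xi_k\|^2-\ip{f_k,B^{(1)}f_k}.
\]
Combining the last two displays, we find that, uniformly in $k$,
\begin{equation}\label{eq:layer}
\tfrac12\|\xi_k\|_W^2-\ip{f_k,B^{(1)}f_k}\le2\|\D^*\xi_k\|^2+C\|\xi_k\|^2 .
\end{equation}

\emph{The axioms.} By \eqref{eq:layer}, $\Dom(\D)$ consists of the elements of $W$ with zero
boundary values. It therefore embeds compactly in $\h$. The functions
$\delta_k:=\beta(\cdot,k+1)-\beta(\cdot,k)$ are uniformly bounded, because $\de_x\beta$ is bounded.
So $U^{\pm1}$ preserve $\Dom(\D)$ and have bounded commutators with $\D$. A smooth function
vanishing at both endpoints maps $\Dom(\D^*)$ into $\Dom(\D)$, mode by mode. Thus we have a
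relative spectral triple.

Suppose that $w,z\in\Dom(\D^*)$, and that $w_k+nz_k$ vanishes at both endpoints for every $k$. Add
the inequalities \eqref{eq:layer} for $w_k$ and $z_k$. The boundary terms cancel, since $\kappa$
anticommutes with $\sigma$. Hence $w,z\in W$ and $w+nz\in\Dom(\D)$. This proves (N7). Taking
$w=-nz$ shows that $\Dom(n)=W$. Direct computation gives
\begin{equation}\label{eq:comm}
\omega(\xi,n\xi)=\sum_k|f_k|^2,\qquad [\D^*,n]=2\chi\beta\sigma-\chi',\qquad
\D^*n+n\D^*=-2\chi\de_u-\chi' .
\end{equation}
Conditions (N1)--(N6) follow, and $\Hn=\ell^2(\Z)\otimes(\C^2\oplus\C^2)$.

\emph{The boundary class.} Summing \eqref{eq:layer} gives \eqref{eq:reilly} for $B^{(1)}$, where
$\mathcal C$ is the space of finitely supported sequences. By Theorem \ref{thm:reilly}, for every
$t$,
\[
\de[\D]=[B^{(1)}]=(1,-1)\in K^1(C(S^1))^2=\Z^2 .
\]

\emph{The operator $\D_n$.} By \eqref{eq:comm}, $\D_n$ is well defined and is a restriction of
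$\nu B^{(t)}$. Its domain contains $\mathcal C$, so its closure is $\nu B^{(t)}$. For $t=0$ this
operator has infinite-dimensional kernel, which proves 2).

For $t=-1$, the operator $B^{(t)}$ is a boundary cycle of class $(-1,-1)\neq\de[\D]$. Two parts of
Assumption 1 remain to be checked. First, $(n^2+1)\h^2_n\subset\Dom(\D^2)$, because $1-\chi^2$
vanishes near the endpoints. Second, $\A$ preserves $\h_n^2$. This is clear for $C^\infty[0,1]$.
For $U^{\pm1}$, it suffices to show that $[\D^*,U^{\pm1}]$ maps $\h^2_n$ into $W$, since this
operator anticommutes with $n$.

The function $\delta_k'$ is bounded by $C(1+k^2)$. It is supported where $u\le1/3$ and
$u\le C(1+k^2)^{-1}$. If $\xi\in\h^2_n$, then $\chi\xi'\in W$ by \eqref{eq:comm}. Therefore
\[
\sum_k\|\delta_k'\xi_k\|^2\le C\sum_k(1+k^2)\sup_{[0,1/3]}|\xi_k|^2
\le C\sum_k(1+k^2)\big(\|\xi_k\|^2+\|\chi\xi_k'\|^2\big)<\infty .
\]
So $[\D^*,U]\xi\in W$, and likewise for $U^{-1}$. This proves 1).

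For 3), take $\beta(u,x)=x+\sin(1/u)$ instead. The basic estimate and the verification of the
axioms are unchanged. If $\xi\in\h^2_n$, then \eqref{eq:comm} shows that $\sin(1/u)\xi_k(u)$ has a
limit as $u\to0$. So $\xi_k(0)=0$ for all $k$, and $\Dom(\D_n)$ is not dense.
\end{proof}

\appendix
\section{The proof of Theorem \ref{thm:summable}}\label{app}

Let $\mu\ge1$. By \eqref{eq:mu}, we have $\mu^{-1}e^{-L}\le e^{-L_\mu}\le\mu e^{-L}$ as forms on
their common form core $\Hh$. Put $g_\mu:=(1+\mu^3e^{-L_\mu})^{-1}$. Inversion reverses order, so
\begin{equation}\label{eq:g}
(1+\mu^4e^{-L})^{-1}\le g_\mu\le(1+\mu^2e^{-L})^{-1}.
\end{equation}
For $f\in\Hh$ it follows that
\[
\|g_\mu f\|_n^2\le\ip{f,g_\mu f}_n\le\mu^{-2}\|f\|_{1/2}^2 .
\]
Next, $g_\mu=g(L_\mu-3\log\mu)$, where $g(x)=(1+e^{-x})^{-1}$ and $g'$ is a Schwartz function. By
Fourier inversion and \eqref{eq:mu},
\[
\|[g_\mu,a]\|\le C\|[L_\mu,a]\|\le C\mu^{-1}\|da\|.
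\]

Define
\[
\Lambda_N:=\sum_{m=0}^N2^{m/2}g_{2^m},\qquad S_N:=P\Lambda_NP.
\]
By the two estimates above, the maps $\Lambda_N:\Hh\to\Hn$ and the commutators $[\Lambda_N,a]$ are
bounded uniformly in $N$. By Remark \ref{rem:sobolev}, $[P,a]$ is bounded from $\Hn$ to $\Hh$. So
each term in
\[
[S_N,a]=[P,a]\Lambda_NP+P[\Lambda_N,a]P+P\Lambda_N[P,a]
\]
is bounded uniformly in $N$. For the first term this is seen by taking adjoints.

The positive operators $S_N$ increase with $N$, and the supremum of their forms is finite on the
dense subspace $\Hh$. By the monotone convergence theorem for forms \cite{Simon}, they converge in
the strong resolvent sense to the self-adjoint operator $S$ defined by this supremum. For fixed
$a\in\A$, the bound $\|[e^{isS_N},a]\|\le C|s|$ passes to the limit. Hence $a$ preserves
$\Dom(S)$, and $[S,a]$ is bounded.

The operator $S$ vanishes on $(1-P)\Hn$. For $\lambda>0$, choose $m\ge0$ with
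$2^{4m}\le e^\lambda<2^{4m+4}$. Then $2^{m/2}(1+2^{4m}e^{-\lambda})^{-1}\ge e^{\lambda/8}/3$. So
\eqref{eq:g} gives
\[
S\ge\tfrac13e^{L/8}\qquad\text{on }P\Hn .
\]

Put $B^\sharp:=S-\nu S\nu^*$. The two terms are supported on the positive and the negative spectral
subspaces of $L$ respectively. So $B^\sharp$ is self-adjoint and has the same sign as $L$. It
anticommutes with $\nu$, and in the even case it commutes with $\gamma$. The algebra $\A$ preserves
its domain and has bounded commutators with it.

By the min-max principle, $B^\sharp$ has compact resolvent, and for $x\ge1$ the number of
eigenvalues of $|B^\sharp|$ up to $x$ is at most $\#\{j:e^{|\lambda_j|}\le(3x)^8\}$. By Proposition
\ref{prop:discrete}, this is at most $Cx^{32p}$. Thus $B^\sharp$ is a boundary cycle, and
$(1+(B^\sharp)^2)^{-1/2}\in\mathcal L^r$ for all $r>32p$. \qed

\end{document}
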